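\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{All subadditivity laws for entropies of\\ Wigner-Yanase type come from compressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wigner and Yanase expected their entropy to be subadditive, and Hansen showed that it is not. We determine what holds instead. We describe, up to closure, the values that the metric adjusted entropies can take jointly on all marginals of a multipartite state. A single entropy obeys no inequality beyond monotonicity. Different entropies are subadditive against each other, and every such law is obtained by compressing a self-adjoint contraction to its diagonal blocks. These laws give the exact region of rates at which a quantum clock can be shared out as noisy clocks among any number of receivers. For two receivers and a pure source, the cost per receiver is the Wigner-Yanase skew information.
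\end{abstract}

\section{Introduction}

To a state $\rho$ and a conserved self-adjoint observable $k$ on a finite-dimensional Hilbert space, Wigner and Yanase \cite{WY} assigned the entropy
\[
S(\rho,k)=\frac12\tr[\rho^{1/2},k]^2,
\]
the negative of their skew information. Suppose that the space is a tensor product $H=H_1\otimes\cdots\otimes H_n$ and that $k=k_1+\cdots+k_n$, where $k_i$ acts on $H_i$. For a non-empty subset $A$ of $[n]=\{1,\dots,n\}$ we write $\rho_A$ for the marginal on $H_A=\bigotimes_{i\in A}H_i$, and we put $k_A=\sum_{i\in A}k_i$. Wigner and Yanase conjectured that
\begin{equation}\label{SA}
S(\rho_{12},k_{12})\le S(\rho_1,k_1)+S(\rho_2,k_2).
\end{equation}

This is true for product states and for pure states \cite{WY}, and it is true when one of the two observables vanishes \cite{Lieb}. Hansen \cite{H07} disproved the general statement with a pair of two-level systems. Further counterexamples and restricted forms of (\ref{SA}) are found in \cite{Sei,CLL,CH}. Takagi \cite{Tak} proved that none of the metric adjusted entropies recalled below is subadditive, and that the weak form with a factor $1/n$, which follows from monotonicity, is optimal. The failure is connected with the impossibility of broadcasting asymmetry \cite{MS}. These results examine one proposed inequality at a time. They leave open which inequalities are true, and what the true ones mean for the distribution of information among subsystems. We answer both questions for inequalities that do not depend on the dimensions.

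Let $p_a$ be the eigenvalues of $\rho$, and let $\dot\rho_{ab}$ be the entries of $\dot\rho=i[\rho,k]$ in an eigenbasis. For $-1\le t\le1$ we set
\begin{equation}\label{Ft}
F_t(\rho,k)=\sum_{a,b}\frac{|\dot\rho_{ab}|^2}{m_{ab}(1+tu_{ab})},\qquad
m_{ab}=\frac{p_a+p_b}2,\quad u_{ab}=\frac{p_b-p_a}{p_a+p_b}.
\end{equation}
Terms with $\dot\rho_{ab}=0$ are omitted, and the value $+\infty$ may occur when $t=\pm1$ and $\rho$ is singular. For a finite positive measure $\nu$ on $[-1,1]$, pairing $(a,b)$ with $(b,a)$ gives
\begin{equation}\label{Fnu}
F^\nu(\rho,k):=\int F_t(\rho,k)\,d\nu(t)=\sum_{a,b}\frac{|\dot\rho_{ab}|^2}{m_{ab}}\,\varphi_\nu(u_{ab}),\quad
\varphi_\nu(u)=\int\frac{d\nu(t)}{1-t^2u^2}.
\end{equation}
The probability measures give precisely the squared lengths of $\dot\rho$ in the monotone metrics \cite{Petz,H08}. If $\varphi_\nu(1)<\infty$, then
\[
I^\nu=\frac{F^\nu}{4\varphi_\nu(1)}
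\]
is a metric adjusted skew information \cite{H08}, and we call $-I^\nu$ a metric adjusted entropy. Each $I^\nu$ equals the variance on pure states. The entropy $S$ corresponds to $\varphi_\nu(u)=2/(1+\sqrt{1-u^2})$. The point masses $\delta_t$ give the $\lambda$-entropies of \cite{H07},
\[
E_\lambda=-\frac{1-t^2}4\,F_t,\qquad \lambda=\frac{1-t}{1+t},\quad 0\le t<1.
\]

In Section 2 we find the closure of the set of all functions $(A,t)\mapsto F_t(\rho_A,k_A)$. It follows that every inequality between finitely many $\lambda$-entropies of marginals is decided by a semidefinite program, and that a single entropy satisfies nothing but monotonicity. In Section 3 we classify all inequalities
\begin{equation}\label{law}
\sum_{i=1}^nF^{\nu_i}(\rho_i,k_i)\le F^\nu(\rho,k).
\end{equation}
The simplest of them says that (\ref{SA}) is restored when the parameter is additive too:
\begin{equation}\label{lambdalaw}
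(1+\lambda)E_\lambda(\rho,k)\le\sum_{i=1}^n(1+\lambda_i)E_{\lambda_i}(\rho_i,k_i)
\quad\text{if}\quad\frac\lambda{1+\lambda}=\sum_{i=1}^n\frac{\lambda_i}{1+\lambda_i}.
\end{equation}

The operational meaning of skew information is best understood for a single receiver. Marvian \cite{Mar} showed that $F_0$ is the cost of making a mixed clock from pure ones. Yamaguchi and Tajima \cite{YT} recently proved that the family $(F_t)$ determines the conversion rate between arbitrary clocks. In Section 4 we prove that the inequalities (\ref{law}) determine the rate region for $n$ receivers. In Section 5 we evaluate it for a pure source and identical targets. The result is a sequence of skew informations whose first member is $F_0/4$ and whose second member is that of Wigner and Yanase. The theorem of \cite{YT} is used only to construct protocols. None of our inequalities, and neither classification, depends on it.

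\section{Positivity and locality are the only constraints}

We first write (\ref{Ft}) in a variational form of the kind used by Pusz and Woronowicz \cite{PW}. Let $\rho$ be a density operator and $\dot\rho$ a self-adjoint trace class operator, on a space of any dimension. Put
\[
q_t(X,Y)=\frac{1+t}2\tr\rho X^*Y+\frac{1-t}2\tr\rho YX^*
\]
and
\begin{equation}\label{var}
F_t[\rho,\dot\rho]=\sup_X\,\{2\re\tr\dot\rho X-q_t(X,X)\},
\end{equation}
where $X$ runs over the bounded operators. Completing squares shows that $F_t[\rho,i[\rho,k]]=F_t(\rho,k)$ in finite dimensions. The quantity (\ref{var}) is lower semicontinuous in trace norm. By the Schwarz inequality for unital completely positive maps, it does not increase when a channel is applied to both arguments. It is even and convex in $t$, hence increasing on $[0,1]$. Pointwise convergence of such functions of $t$ to a continuous function is therefore uniform.

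A \emph{net} consists of a finite-dimensional complex vector space $V=V_{[n]}$ with subspaces $V_A$, two Hermitian forms $G$ and $\Omega$, and a linear functional $\ell$, such that
\[
G\pm\Omega\ge0,\qquad V_A\subseteq V_B\ \text{ if }A\subseteq B,\qquad
\Omega(V_A,V_B)=0\ \text{ if }A\cap B=\emptyset.
\]
Forms are antilinear in the first variable. We define
\[
f_t(A)=\sup_{X\in V_A}\{2\re\ell(X)-(G+t\Omega)(X,X)\},\qquad
P_t(A)=\frac{f_t(A)+f_{-t}(A)}2,
\]
and call $P$ the \emph{profile} of the net. The net is \emph{strict} if $G\pm\Omega$ are positive definite. The profile is then finite and depends continuously on $(t,G,\Omega,\ell)$. Adding $\varepsilon$ times an inner product to $G$ makes any net strict, and the resulting profiles increase to $P$ as $\varepsilon\downarrow0$.

A state defines a net by $V_A=\mathcal B(H_A)$, $G+t\Omega=q_t$ and $\ell(X)=\tr\dot\rho X$. Indeed, $\Omega(X,Y)=\frac12\tr\rho[X^*,Y]$ vanishes on disjoint subsystems. The profile is $F_t(\rho_A,k_A)$, and the net is strict if $\rho$ is positive definite. We now show that states impose no further restrictions.

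\begin{theorem}\label{real}
Let $P$ be the profile of a strict net and let $\varepsilon>0$. There are finite-dimensional spaces $H_1,\dots,H_n$, a positive definite state $\tau$ on their tensor product, and observables $k_i$ on $H_i$ such that
\[
|F_t(\tau_A,k_A)-P_t(A)|<\varepsilon\qquad\text{for all }A\text{ and all }t\in[-1,1].
\]
One may take $k_i=\sqrt\kappa\,K_i$, where $\kappa>0$, each $K_i$ has integer spectrum, and $e^{-i\theta K}\tau e^{i\theta K}$ is a trigonometric polynomial of degree at most one in $\theta$. Here $K=\sum_iK_i$.
\end{theorem}

The first step of the proof is a linear secret sharing scheme, in the spirit of \cite{Got,TS}. The last step is a familiar use of a shared reference frame \cite{BRS}. Each step changes the profile by an arbitrarily small amount, uniformly in $t$.

\begin{proof}
\emph{Step 1. We may assume that $V_A=\bigoplus_{i\in A}V_i$.} Fix a Euclidean norm on $V$ and form the external direct sums
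\[
W_i=\bigoplus_{A\ni i}V_A,\qquad W_B=\bigoplus_{i\in B}W_i,\qquad W=W_{[n]}.
\]
For $w=(w_{i,A})\in W$, let $v_A$ be the mean of $w_{i,A}$ over $i\in A$. Put $z_{i,A}=w_{i,A}-v_A$ and $\pi w=\sum_Av_A\in V$. For $\eta,M>0$ define
\begin{align*}
\Omega'(w,w)&=\sum_i\sum_{A,B\ni i}\frac{\Omega(w_{i,A},w_{i,B})}{|A\cap B|},\qquad \ell'(w)=\ell(\pi w),\\
G'(w,w)&=G(\pi w,\pi w)+2\eta\|v\|^2+M\|z\|^2.
\end{align*}
Clearly $\Omega'(W_i,W_j)=0$ for $i\ne j$. If $z=0$, then $\Omega'(w,w)=\Omega(\pi w,\pi w)$, because disjoint pairs $A,B$ contribute nothing to the right-hand side. In general the difference is therefore at most $\eta\|v\|^2+C_\eta\|z\|^2$ in modulus, and
\begin{equation}\label{lower}
(G'+t\Omega')(w,w)\ge(G+t\Omega)(\pi w,\pi w)+\eta\|v\|^2+(M-C_\eta)\|z\|^2.
\end{equation}
For $M>C_\eta$ we have obtained a strict net.

Fix $B$. Given $X\in V_B$, take $w_{i,B}=X$ for $i\in B$ and all other components zero. This shows that
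\[
f'_t(B)\ge\sup_{X\in V_B}\{2\re\ell(X)-(G+t\Omega)(X,X)-2\eta\|X\|^2\},
\]
and the right-hand side tends uniformly to $f_t(B)$ as $\eta\to0$.

Conversely, let $w\in W_B$. If $A\not\subseteq B$, then $w_{i,A}=0$ for some $i\in A$, so $\|v_A\|\le\|z\|$. Hence $\pi w$ lies within a constant times $\|z\|$ of $V_B$. The concave function $2\re\ell(X)-(G+t\Omega)(X,X)$ lies below its tangent plane at the maximizer in $V_B$, and this plane is constant along $V_B$. Its value at $\pi w$ is thus at most $f_t(B)+C\|z\|$, with $C$ independent of $t$, $\eta$ and $M$. By (\ref{lower}),
\[
f'_t(B)\le f_t(B)+\frac{C^2}{4(M-C_\eta)}.
\]
We choose $\eta$ small and then $M$ large. After a further small perturbation we may also assume that $\Omega$ is non-degenerate on each $V_i$.

\emph{Step 2. A Gaussian state has profile $P$.} Regard the $V_i$ as real spaces, and put $g=\re G$, $\omega=\im\Omega$ and $l=\re\ell$. Extend these complex-linearly to the complexifications. If $X$ has real part $v$ and imaginary part $w$, then, with $v\pm iw$ formed in the original space $V$,
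\[
(g+it\omega)(\bar X,X)=\tfrac12(G+t\Omega)(v+iw,v+iw)+\tfrac12(G-t\Omega)(v-iw,v-iw).
\]
Thus $g+it\omega$ is positive definite, and the maximum of $2\re l(X)-(g+it\omega)(\bar X,X)$ over the complexification of $V_A$ is $P_t(A)$. The maximizer $Y$ satisfies $(g+it\omega)(\bar Y,w)=l(w)$ for $w\in V_A$, and the maximum is $(g+it\omega)(\bar Y,Y)$.

The form $\omega$ is a direct sum of symplectic forms on the $V_i$. On the tensor product of the Schr\"odinger representations there are field operators $R(w)$ and a Gaussian density operator $\rho$ with
\[
e^{iR(v)}e^{iR(w)}=e^{-i\omega(v,w)}e^{iR(v+w)},\qquad\tr\rho\,e^{iR(w)}=e^{-g(w,w)/2},
\]
see \cite[Chapter 5]{Hol}. Differentiation gives
\begin{align*}
\tr\rho\,R(v)e^{iR(w)}&=i(g+i\omega)(v,w)\,e^{-g(w,w)/2},\\
\tr\rho\,e^{iR(w)}R(v)&=i(g-i\omega)(v,w)\,e^{-g(w,w)/2}.
\end{align*}
Choose $d$ with $-2\omega(d,\cdot)=l$, and put $\dot\rho=i[\rho,R(d)]$. This operator is of trace class, since the fields have finite second moments. It satisfies $\tr\dot\rho\,e^{iR(w)}=il(w)e^{-g(w,w)/2}$. It follows that
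\[
\tr\dot\rho Z=q_t(R(Y),Z)
\]
for $Z=e^{iR(w)}$ with $w\in V_A$. Both sides are normal functionals, so the identity holds for all bounded $Z$ on the subsystem $A$. Hence
\[
2\re\tr\dot\rho Z-q_t(Z,Z)=P_t(A)-q_t(Z-R(Y),Z-R(Y)).
\]
Spectral truncations of the real and imaginary parts of $R(Y)$ make the last term arbitrarily small. Therefore $F_t[\rho_A,\dot\rho_A]=P_t(A)$.

\emph{Step 3. Finite dimensions.} On each factor, let $\Pi_N$ be projections of rank $N$ increasing to the identity. Apply to each factor the channel
\[
X\longmapsto\Bigl(1-\frac1N\Bigr)\Pi_NX\Pi_N+\tr\Bigl[X\Bigl(1-\Bigl(1-\frac1N\Bigr)\Pi_N\Bigr)\Bigr]\frac{\Pi_N}N.
\]
The images of $\rho$ and $\dot\rho$ converge to $\rho$ and $\dot\rho$ in trace norm. By monotonicity and lower semicontinuity, $F_t$ converges on every marginal. The image of $\rho$ is positive definite on the range of the product of the projections. We may thus assume that $\rho$ is a positive definite matrix and that $\tr\dot\rho=0$. However, $\dot\rho$ need no longer be generated by local observables.

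\emph{Step 4. Local observables.} Let $\rho(\alpha)=\rho+\eta\sin(\alpha)\dot\rho$, with $\eta$ so small that these states are positive definite. Give each party an additional space $\mathbb C^{N+1}$ with the observable $K_i=\mathrm{diag}(0,\dots,N)$. Let $\xi_\alpha$ be the unit vector with entries $e^{-ij\alpha}/\sqrt{N+1}$, and put
\[
\chi_\alpha=\Bigl(1-\frac1N\Bigr)\xi_\alpha\xi_\alpha^*+\frac1{N(N+1)},\qquad
\tau=\int_0^{2\pi}\rho(\alpha)\otimes\chi_\alpha^{\otimes n}\,\frac{d\alpha}{2\pi}.
\]
Then $\tau$ is positive definite, and conjugation by $e^{-i\theta K}$ replaces $\rho(\alpha)$ by $\rho(\alpha-\theta)$. This gives the last assertion of the theorem. We claim that
\begin{equation}\label{clock}
\lim_{N\to\infty}F_t(\tau_A,K_A)=\int_0^{2\pi}F_t[\rho_A(\alpha),-\rho_A'(\alpha)]\,\frac{d\alpha}{2\pi}.
\end{equation}

Given a test operator $X$ in (\ref{var}) for the left-hand side, take its partial expectation $X(\alpha)$ in the state $\chi_\alpha^{\otimes|A|}$. The Schwarz inequality shows that $F_t(\tau_A,K_A)$ is at most the integral. For the opposite bound, let $X(\beta)$ be the maximizer for the integrand at $\beta$. It depends continuously on $\beta$. Use the test operator
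\[
X=\int_0^{2\pi}X(\beta)\otimes(N+1)\xi_\beta\xi_\beta^*\,\frac{d\beta}{2\pi},
\]
where the second factor acts on one of the additional spaces in $A$. The map $X(\cdot)\mapsto X$ is unital and completely positive. The kernel $(N+1)\langle\xi_\beta,\chi_\alpha\xi_\beta\rangle$ is $1-1/N$ times the Fej\'er kernel plus $1/N$, so it is an approximate identity. The Schwarz inequality now gives (\ref{clock}).

Finally, $\kappa=2/\eta^2$ times the integral in (\ref{clock}) tends to $F_t[\rho_A,\dot\rho_A]$ as $\eta\to0$. We choose $\eta$ small and then $N$ large.
\end{proof}

An inequality that is stable under uniform limits of profiles thus holds for all positive definite states if and only if it holds for all strict nets. For finitely many values of $t$, one space $V$ is enough.

\begin{corollary}\label{sdp}
Let $\mathcal T=-\mathcal T$ be a finite subset of $[-1,1]$. Consider vectors $\ell$ and Hermitian matrices $G,\Omega$, indexed by the pairs $a=(A,t)$ and $b=(B,s)$ with $t,s\in\mathcal T$, such that
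\[
G\pm\Omega\ge0,\qquad\Omega_{ab}=0\ \text{ if }A\cap B=\emptyset,\qquad
G_{ab}+t\Omega_{ab}=\ell_b\ \text{ if }B\subseteq A.
\]
The set of all arrays $\frac12(\ell_{(A,t)}+\ell_{(A,-t)})$ arising in this way has the same closure as the set of all arrays $F_t(\rho_A,k_A)$ with $\rho$ positive definite.
\end{corollary}

\begin{proof}
In the net of a positive definite state, let $X_a\in V_A$ be the maximizer for $f_t(A)$. It satisfies $(G+t\Omega)(X_a,X)=\ell(X)$ on $V_A$, and $\ell(X_a)=f_t(A)$. The numbers $G(X_a,X_b)$, $\Omega(X_a,X_b)$ and $\ell(X_b)$ therefore satisfy the constraints.

Conversely, a solution defines a net in which $V_A$ is spanned by the coordinate vectors with index $(B,s)$, $B\subseteq A$. Completing the square gives $f_t(A)=\ell_{(A,t)}$. We approximate this net by strict ones and apply Theorem \ref{real}.
\end{proof}

By the Tarski-Seidenberg theorem it is consequently decidable whether a given non-strict polynomial inequality between finitely many $\lambda$-entropies of marginals is valid, provided the parameters and coefficients are rational. For one fixed entropy the answer is explicit.

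\begin{corollary}\label{single}
Let $I$ be any metric adjusted skew information, for instance that of Wigner and Yanase. The closure of the set of functions $A\mapsto I(\rho_A,k_A)$ is the set of all non-negative increasing set functions.
\end{corollary}

\begin{proof}
Profiles are non-negative and increasing in $A$. Conversely, given such a function $b$, let $V_A\subseteq L^2(0,\infty)$ be spanned by the indicator functions of the intervals $[0,b(B)]$ with $B\subseteq A$. Let $G$ be the inner product, $\Omega=0$, and $\ell$ the integral. Then $P_t(A)=b(A)$ for every $t$. Apply Theorem \ref{real} and rescale the observables.
\end{proof}

This contains the failure of subadditivity and of strong subadditivity \cite{H07,Tak}, and it excludes every other candidate of that kind. A result of similar type is known for the R\'enyi entropies \cite{LMW}.

\section{The subadditivity laws come from compressions}

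We call a tuple $(\nu;\nu_1,\dots,\nu_n)$ of finite positive measures on $[-1,1]$ a \emph{law} if (\ref{law}) holds for all positive definite states and all local observables, in all finite dimensions. By Theorem \ref{real}, a law satisfies
\begin{equation}\label{netlaw}
\sum_{i=1}^n\int P_t(i)\,d\nu_i(t)\le\int P_t([n])\,d\nu(t)
\end{equation}
for strict nets. By monotone convergence it does so for all nets. In particular, (\ref{law}) then holds for singular states as well.

\begin{theorem}\label{comp}
The tuple $(\nu;\nu_1,\dots,\nu_n)$ is a law if and only if there are a Hilbert space $L=L_1\oplus\cdots\oplus L_n$, a vector $y=(y_1,\dots,y_n)\in L$, and a self-adjoint contraction $\Delta$ on $L$ with diagonal blocks $\Delta_1,\dots,\Delta_n$, such that
\[
\langle y,(1-u^2\Delta^2)^{-1}y\rangle\le\varphi_\nu(u),\qquad
\langle y_i,(1-u^2\Delta_i^2)^{-1}y_i\rangle\ge\varphi_{\nu_i}(u)
\]
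for all $i$ and all $0\le u<1$.
\end{theorem}

In other words, the spectral measure of $\Delta$ at $y$ and the spectral measures of the $\Delta_i$ at $y_i$ always form a law. Every law follows from one of these by termwise comparison in (\ref{Fnu}).

\begin{proof}
Suppose that $\Delta$ and $y$ exist. Let $\rho$ be positive definite, and let $(G,\Omega,\ell)$ belong to its net. For $X=\sum_jx_j\otimes X_j$ in $L\otimes\mathcal B(H)$ put
\begin{align*}
Q(X)={}&2\re\sum_j\langle y,x_j\rangle\,\ell(X_j)\\
&-\sum_{j,l}\bigl(\langle x_j,x_l\rangle G(X_j,X_l)+\langle x_j,\Delta x_l\rangle\Omega(X_j,X_l)\bigr).
\end{align*}
The matrix units of an eigenbasis of $\rho$ diagonalize $G$ and $\Omega$, with diagonal entries $m_{ab}$ and $m_{ab}u_{ab}$. Hence
\begin{align*}
\sup Q&=\sum_{a,b}\frac{|\dot\rho_{ab}|^2}{m_{ab}}\langle y,(1+u_{ab}\Delta)^{-1}y\rangle\\
&=\sum_{a,b}\frac{|\dot\rho_{ab}|^2}{m_{ab}}\langle y,(1-u_{ab}^2\Delta^2)^{-1}y\rangle\le F^\nu(\rho,k).
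\end{align*}
Now take $X=X^1+\cdots+X^n$ with $X^i\in L_i\otimes\mathcal B(H_i)$. The cross terms containing $G$ vanish because the $L_i$ are orthogonal. Those containing $\Omega$ vanish by locality. Thus $Q(X)=\sum_iQ_i(X^i)$, where $Q_i$ is built in the same way from $\Delta_i$, $y_i$, $\rho_i$ and $k_i$. The same computation gives $\sup Q_i\ge F^{\nu_i}(\rho_i,k_i)$, and (\ref{law}) follows.

Suppose conversely that we are given a law. We may symmetrize the measures under $t\mapsto-t$, so that $\varphi_\nu(u)=\int(1+tu)^{-1}d\nu(t)$. Let $L_i=L^2(\nu_i)$, let $y_i$ be the constant function $1$, and let $T$ be multiplication by $t$ on $L=\bigoplus L_i$. The set $\mathcal C$ of self-adjoint contractions on $L$ is convex and compact in the weak operator topology. Consider on $\mathcal C$ the continuous affine functions
\[
\psi(\Delta)=\sum_jw_j\bigl(2\re\langle x_j,y\rangle-\langle x_j,(1+u_j\Delta)x_j\rangle-\varphi_\nu(u_j)\bigr)+\tr Z(\Delta-T).
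\]
Here the sum is finite, $w_j\ge0$, $|u_j|<1$, $x_j\in L$, and $Z$ is self-adjoint, block diagonal and of finite rank. These functions form a convex cone.

If some $\Delta\in\mathcal C$ has $\psi(\Delta)\le0$ for all $\psi$, then it has the same diagonal blocks as $T$, and $\langle y,(1+u\Delta)^{-1}y\rangle\le\varphi_\nu(u)$ for $|u|<1$. Averaging over $\pm u$ completes the proof in this case.

Otherwise finitely many of the open sets $\{\psi>0\}$ cover $\mathcal C$. The image of $\mathcal C$ under the corresponding functions is compact, convex and disjoint from the closed negative orthant. By separation there is a single $\psi$ with $\min_{\mathcal C}\psi>0$. For this $\psi$ put
\[
D=Z-\sum_jw_ju_jx_jx_j^*,\qquad G=\sum_jw_jx_jx_j^*+|D|,\qquad\ell(X)=\sum_jw_j\langle x_j,X\rangle.
\]
Since $\min_{\mathcal C}\tr D\Delta=-\tr|D|$, we have
\begin{equation}\label{sep}
2\re\ell(y)-\tr G-\tr ZT>\sum_jw_j\varphi_\nu(u_j).
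\end{equation}
Choose finite-dimensional subspaces $V_i\subseteq L_i$ whose sum contains the $x_j$ and the range of $Z$, and let $V_A=\bigoplus_{i\in A}V_i$. For $|t|\le1$,
\[
G+tZ=\sum_jw_j(1+tu_j)x_jx_j^*+|D|+tD\ge\sum_jw_j(1+tu_j)x_jx_j^*.
\]
Hence the forms of $G$ and $Z$, together with $\ell$, define a net, and $f_t([n])\le\sum_jw_j/(1+tu_j)$. The right-hand side of (\ref{netlaw}) is therefore at most the right-hand side of (\ref{sep}).

To estimate the left-hand side, take an orthonormal basis $(e_a)$ of $V_i\subseteq L^2(\nu_i)$, and use the test vector $X(t)=\sum_a\overline{e_a(t)}\,e_a$ in $f_t(i)$. Integration gives
\[
\int f_t(i)\,d\nu_i(t)\ge2\re\ell(y_i)-\sum_a\langle e_a,Ge_a\rangle-\sum_{a,b}\langle e_a,Ze_b\rangle\langle e_b,Te_a\rangle.
\]
The sum over $i$ of these lower bounds is the left-hand side of (\ref{sep}). This contradicts (\ref{netlaw}).
\end{proof}

As a first example take $L_i=\mathbb C$, $y_i=\sqrt{s_i}$ and $\Delta=1-yy^*$, where $s=\sum_is_i\le2$. Then $\Delta y=(1-s)y$ and $\Delta_i=1-s_i$, so
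\[
\sum_{i=1}^ns_iF_{1-s_i}(\rho_i,k_i)\le sF_{1-s}(\rho,k).
\]
With $s=2\lambda/(1+\lambda)$ we have $sF_{1-s}=-2(1+\lambda)E_\lambda$, and we obtain (\ref{lambdalaw}).

\section{The laws determine how a clock can be shared}

A \emph{clock} is a state $\rho$ together with an observable $k$ with integer spectrum. Its rotations are $\rho^\theta=e^{-i\theta k}\rho e^{i\theta k}$. Composite clocks carry the sum of the observables. A channel is \emph{covariant} if it intertwines the rotations. These are the processes that respect the conservation law \cite{BRS}.

Let a source $(\rho,k)$ and targets $(\sigma_1,h_1),\dots,(\sigma_n,h_n)$ be given. We call the rates $(r_1,\dots,r_n)$ \emph{achievable} if there are covariant channels from $N$ copies of the source to $n$ receivers with the following property. For each $i$, the marginal state of the $i$th receiver differs from $\sigma_i^{\otimes\lfloor r_iN\rfloor}$ by $o(1)$ in trace norm as $N\to\infty$. The receivers may be correlated with each other. If the receivers had to be uncorrelated, the problem would reduce to that of a single receiver.

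\begin{theorem}\label{rates}
Suppose that $[\rho,k]\ne0$, that the $\sigma_i$ are positive definite, and that every rotation fixing $\rho$ fixes each $\sigma_i$. If $(r_1,\dots,r_n)$ is achievable, then
\begin{equation}\label{region}
\sum_{i=1}^nr_iF^{\nu_i}(\sigma_i,h_i)\le F^\nu(\rho,k)\qquad\text{for every law }(\nu;\nu_1,\dots,\nu_n).
\end{equation}
Conversely, if $(\ref{region})$ holds, then $(cr_1,\dots,cr_n)$ is achievable for every $0<c<1$.
\end{theorem}

The condition on the rotations is already necessary for one receiver. We use the following result of Yamaguchi and Tajima \cite[Theorem 1]{YT}, specialized to the circle group; their parameter is $q=(1+t)/2$.
\begin{quote}
Let $(\rho,k)$ and $(\rho',k')$ be finite-dimensional clocks such that every rotation fixing $\rho$ fixes $\rho'$. If $F_t(\rho,k)\ge rF_t(\rho',k')$ for $0\le t<1$, then every rate below $r$ is achievable from $\rho$ to the single target $\rho'$.
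\end{quote}
We also need to know that small errors cannot lower $F_t$ per copy. Estimates of this kind appear in \cite{Mar,YT}, and we include a short proof.

\begin{lemma}\label{robust}
Let $\tau_m$ be states on $m$ copies of the clock $(\sigma,h)$, with total observable $h^{(m)}$. If $\|\tau_m-\sigma^{\otimes m}\|_1\to0$ along a sequence $m\to\infty$, then $\liminf F_t(\tau_m,h^{(m)})/m\ge F_t(\sigma,h)$ for all $t\in[-1,1]$.
\end{lemma}

\begin{proof}
Fix a test operator $X$ for $F_t(\sigma,h)$. We may assume $\tr\sigma X=0$, since subtracting the mean does not lower the expression in (\ref{var}). Let $X_m$ be $m^{-1/2}$ times the sum of the copies of $X$. Obtain $Z$ from $X_m$ by cutting off its real and imaginary parts spectrally at $\pm M$.

Fix $0<s\le1$ and put $\theta_m=s/\sqrt m$. The value of $F_t$ is the same at all rotations of $\tau_m$. We use $\sqrt m\,Z$ in (\ref{var}) at $\tau_m^\theta$ and average over $0\le\theta\le\theta_m$. This gives
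\[
\frac{F_t(\tau_m,h^{(m)})}m\ge\frac2s\re\tr(\tau_m^{\theta_m}-\tau_m)Z-\max_{0\le\theta\le\theta_m}q_t^\theta(Z,Z),
\]
where $q_t^\theta$ is formed with $\tau_m^\theta$. Since $\|Z\|\le2M$, we may replace $\tau_m^\theta$ by $(\sigma^\theta)^{\otimes m}$ with an error $o(1)$.

In these product states the real and imaginary parts of $X_m$ have uniformly bounded fourth moments. The cut-off changes a number $x$ by at most $x^2/M$. Replacing $Z$ by $X_m$ therefore costs at most $C/(sM)$, with $C$ independent of $m$, $s$ and $M$. For $X_m$ the expectations are computed from independence, and we obtain
\[
\liminf\frac{F_t(\tau_m,h^{(m)})}m\ge2\re\tr\dot\sigma X-q_t(X,X)-s^2|\tr\dot\sigma X|^2-\frac C{sM},
\]
where $q_t$ is now formed with $\sigma$. Let $M\to\infty$, then $s\to0$, and take the supremum over $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}]
By (\ref{Ft}) the quantity $F_t$ is additive on tensor products, and by (\ref{var}) it does not increase under covariant channels. The output of a protocol therefore has $F^\nu$ at most $NF^\nu(\rho,k)$. Apply (\ref{law}) to this output and divide by $N$. Lemma \ref{robust} and Fatou's lemma give (\ref{region}).

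Assume now (\ref{region}). Let $\mathcal K$ be the set of tuples $(b,b_1,\dots,b_n)$ of continuous functions on $[0,1]$ for which some strict net has $P_t([n])\le b(t)$ and $P_t(i)\ge b_i(t)$ for all $i$ and $t$. Direct sums of nets and rescalings of $\ell$ show that $\mathcal K$ is a convex cone. Its dual cone consists of the tuples $(\nu,-\nu_1,\dots,-\nu_n)$ coming from laws supported in $[0,1]$. By the bipolar theorem, a tuple lies in the uniform closure of $\mathcal K$ if $\sum_i\int b_i\,d\nu_i\le\int b\,d\nu$ for all these laws.

A net whose profile is identically $1$, as in Corollary \ref{single}, shows that $\sum_i\|\nu_i\|\le\|\nu\|$ for every law. The laws on $[0,1]$ with $\|\nu\|=1$ thus form a weak$^*$ compact set. On this set the continuous functions
\[
\int\min\{F_t(\rho,k),M\}\,d\nu(t)-\sum_ir_iF^{\nu_i}(\sigma_i,h_i)
\]
increase with $M$ to a non-negative limit. Given $\varepsilon>0$, compactness shows that one of them exceeds $-\varepsilon$ everywhere. The tuple with $b=\min\{F_t(\rho,k),M\}+\varepsilon$ and $b_i=r_iF_t(\sigma_i,h_i)$ then lies in the closure of $\mathcal K$. Theorem \ref{real} provides an $n$-partite clock $(\tau,K)$ and a number $\kappa>0$ with
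\[
\kappa F_t(\tau,K)\le F_t(\rho,k)+3\varepsilon,\qquad\kappa F_t(\tau_i,K_i)\ge r_iF_t(\sigma_i,h_i)-2\varepsilon.
\]

A receiver with $r_iF_0(\sigma_i,h_i)=0$ needs nothing, because invariant states can be prepared covariantly. For the source and the remaining receivers we have $F_t\ge F_0>0$. Given $\eta\in(0,1)$, we may therefore choose $\varepsilon$ so small that
\begin{equation}\label{mult}
\kappa F_t(\tau,K)\le(1+\eta)F_t(\rho,k),\qquad\kappa F_t(\tau_i,K_i)\ge(1-\eta)r_iF_t(\sigma_i,h_i).
\end{equation}

The rotations fixing $\rho$ are the multiples of $2\pi/m$ for some integer $m\ge1$. Replace $K_i$ by $mK_i$ and $\kappa$ by $\kappa/m^2$. Then these rotations fix $\tau$. For each remaining receiver, the orbit of $\tau_i$ is a non-constant trigonometric polynomial of degree one in $m\theta$, so no other rotation fixes $\tau_i$.

By (\ref{mult}) and the quoted theorem, we can convert $\rho$ into $\tau$ at any rate below $\kappa/(1+\eta)$. We send the $i$th factor of every copy to the $i$th receiver, who converts $\tau_i$ into $\sigma_i$ at any rate below $(1-\eta)r_i/\kappa$. The composed channel is covariant and its errors tend to zero. Since $\eta$ is arbitrary, the theorem follows.
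\end{proof}

Positive definiteness of the targets was used only in the construction. The bound (\ref{region}) holds for arbitrary targets, but we do not prove that it is attained for singular ones.

\section{The WY-entropy is the cost for two receivers}

For $n\ge1$ put $d=1-2/n$ and
\begin{equation}\label{phin}
\varphi_n(u)=\frac2{1-du^2+\sqrt{(1-u^2)(1-d^2u^2)}}.
\end{equation}
We first show that $\varphi_n=\varphi_{\mu_n}$ for a probability measure $\mu_n$. Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$. Let $J_-$ interchange $e_0\leftrightarrow e_1$, $e_2\leftrightarrow e_3$, and so on. Let $J_+$ annihilate $e_0$ and interchange $e_1\leftrightarrow e_2$, $e_3\leftrightarrow e_4$, and so on. With $\alpha=1/n$ and $\beta=1-\alpha$, the contraction $J=\alpha J_++\beta J_-$ is a Jacobi matrix with zero diagonal and off-diagonal entries $\beta,\alpha,\beta,\dots$. Let $\mu_n$ be its spectral measure at $e_0$, which is symmetric.

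Put $\varphi=\varphi_{\mu_n}(u)=\langle e_0,(1+uJ)^{-1}e_0\rangle$. Taking the Schur complement twice gives
\[
\frac1\varphi=1-\frac{u^2\beta^2}{1-u^2\alpha^2\varphi},
\]
that is,
\begin{equation}\label{quad}
u^2\alpha^2\varphi^2-(1-du^2)\varphi+1=0.
\end{equation}
The solution that is continuous on $[0,1)$ is (\ref{phin}). Since $\varphi_n(1)=n$, the associated metric adjusted skew information is
\[
I_n=\frac{F^{\mu_n}}{4n}.
\]
In particular $I_1=F_0/4$, while $I_2=-S$ is the Wigner-Yanase skew information.

\begin{theorem}\label{cost}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] Every $n$-partite state satisfies $\sum_{i=1}^nI_n(\rho_i,k_i)\le I_1(\rho,k)$. In particular, the entropy $-I_n$ is subadditive on pure states of $n$ parties.
\item[(b)] If the inequality in $(a)$ holds with another metric adjusted skew information $I$ in place of $I_n$, then $I\le I_n$.
\item[(c)] In Theorem $\ref{rates}$, let the source be pure and let all targets equal $(\sigma,h)$, with $[\sigma,h]\ne0$. The supremum of the achievable common rates is
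\[
r=\frac{\var_\rho(k)}{n\,I_n(\sigma,h)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathbf 1=(1,\dots,1)\in\mathbb C^n$ and let $\Pi$ be the projection onto $\mathbf 1$. On $\ell^2\otimes\mathbb C^n$ take
\[
\Delta=J_+\otimes\Pi+J_-\otimes(1-\Pi),\qquad y=e_0\otimes\mathbf 1/\sqrt n.
\]
Then $\Delta$ is a self-adjoint contraction with $\Delta y=0$, and every diagonal block is $J$. By Theorem \ref{comp}, the tuple $(\delta_0;\mu_n/n,\dots,\mu_n/n)$ is a law. This is (a).

We claim that every law satisfies
\begin{equation}\label{key}
\sum_{i=1}^n\varphi_{\nu_i}(u)\le\varphi_n(u)\,\varphi_\nu(1),\qquad0<u<1.
\end{equation}
Write $\varphi=\varphi_n(u)$, which exceeds $1$, and put $p_+=1/(\alpha\varphi)$ and $p_-=(\varphi-1)/(\beta\varphi)$. Consider the matrices
\[
G_\pm=\begin{pmatrix}p_\pm&0\\0&u^2/p_\pm\end{pmatrix},\qquad\Omega_0=\begin{pmatrix}0&u\\u&0\end{pmatrix}.
\]
Both $G_+\pm\Omega_0$ and $G_-\pm\Omega_0$ are positive semi-definite, and (\ref{quad}) gives $\alpha G_++\beta G_-=1$. Define a net on $\mathbb C^2\otimes\mathbb C^n$ by letting $V_A$ be the sum of the copies of $\mathbb C^2$ indexed by $A$, and
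\[
G=G_+\otimes\Pi+G_-\otimes(1-\Pi),\qquad\Omega=\Omega_0\otimes1,\qquad\ell=\langle(1,0)\otimes\mathbf 1,\cdot\,\rangle.
\]
Inverting $1+t\Omega_0$ and $G_++t\Omega_0$, we find
\[
P_t(i)=\frac1{1-t^2u^2},\qquad P_t([n])=\frac n{p_+(1-t^2)}=\frac{\varphi_n(u)}{1-t^2}.
\]
Thus (\ref{key}) follows from (\ref{netlaw}).

If $I=I^\mu$ is as in (b), then $\nu=\delta_0$ and $\nu_i=\mu/\varphi_\mu(1)$ form a law. By (\ref{key}) we have $\varphi_\mu(u)/\varphi_\mu(1)\le\varphi_n(u)/n$, and (\ref{Fnu}) gives $I\le I_n$.

For a pure source, $F^\nu(\rho,k)=4\varphi_\nu(1)\var_\rho(k)$. The law in (a), inserted in (\ref{region}), shows that no common rate above $r$ is achievable. On the other hand, (\ref{key}) and (\ref{Fnu}) give
\[
\sum_{i=1}^nF^{\nu_i}(\sigma,h)\le4n\,\varphi_\nu(1)\,I_n(\sigma,h)
\]
for every law. Hence $(r,\dots,r)$ satisfies (\ref{region}), and Theorem \ref{rates} gives (c).
\end{proof}

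For $n=2$, part (a) also follows from the pure state theorem of Wigner and Yanase, convexity, and the fact that $I_1$ is the convex roof of the variance \cite{Yu}. The appearance of $I_2$ in (c) is related to the variance of the canonical purification, which also occurs in quantum optimal transport \cite{DT}. The symmetric net in the proof is a squeezed relative of the Gaussian cloning machines of \cite{CIR}.

The total cost $nI_n(\sigma,h)$ equals Marvian's value $F_0(\sigma,h)/4$ for one receiver. It tends to the finite limit $F_1(\sigma,h)/4$ as the number of receivers grows. For two receivers it equals $-2S(\sigma,h)$. The pure state case of (\ref{SA}), which Wigner and Yanase did prove, is thus the exact limit on sharing a clock between two parties, and by (b) their skew information is the largest metric adjusted one that obeys it against $I_1$.

{\footnotesize
\begin{thebibliography}{99}

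\bibitem{BRS} S.~D. Bartlett, T. Rudolph and R.~W. Spekkens. Reference frames, superselection rules, and quantum information. \emph{Rev. Mod. Phys.} 79:555, 2007.

\bibitem{CH} L. Cai and F. Hansen. Metric-adjusted skew information: convexity and restricted forms of superadditivity. \emph{Lett. Math. Phys.} 93:1, 2010.

\bibitem{CLL} L. Cai, N. Li and S. Luo. Weak superadditivity of skew information. \emph{J. Phys. A} 41:135301, 2008.

\bibitem{CIR} N.~J. Cerf, A. Ipe and X. Rottenberg. Cloning of continuous quantum variables. \emph{Phys. Rev. Lett.} 85:1754, 2000.

\bibitem{DT} G. De Palma and D. Trevisan. Quantum optimal transport with quantum channels. \emph{Ann. Henri Poincar\'e} 22:3199, 2021.

\bibitem{Got} D. Gottesman. Theory of quantum secret sharing. \emph{Phys. Rev. A} 61:042311, 2000.

\bibitem{H07} F. Hansen. The Wigner-Yanase entropy is not subadditive. \emph{J. Stat. Phys.} 126:643, 2007.

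\bibitem{H08} F. Hansen. Metric adjusted skew information. \emph{Proc. Natl. Acad. Sci. USA} 105:9909, 2008.

\bibitem{Hol} A.~S. Holevo. \emph{Probabilistic and Statistical Aspects of Quantum Theory}. North-Holland, 1982.

\bibitem{Lieb} E.~H. Lieb. Convex trace functions and the Wigner-Yanase-Dyson conjecture. \emph{Adv. Math.} 11:267, 1973.

\bibitem{LMW} N. Linden, M. Mosonyi and A. Winter. The structure of R\'enyi entropic inequalities. \emph{Proc. R. Soc. A} 469:20120737, 2013.

\bibitem{Mar} I. Marvian. Operational interpretation of quantum Fisher information in quantum thermodynamics. \emph{Phys. Rev. Lett.} 129:190502, 2022.

\bibitem{MS} I. Marvian and R.~W. Spekkens. No-broadcasting theorem for quantum asymmetry and coherence and a trade-off relation for approximate broadcasting. \emph{Phys. Rev. Lett.} 123:020404, 2019.

\bibitem{Petz} D. Petz. Monotone metrics on matrix spaces. \emph{Linear Algebra Appl.} 244:81, 1996.

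\bibitem{PW} W. Pusz and S.~L. Woronowicz. Functional calculus for sesquilinear forms and the purification map. \emph{Rep. Math. Phys.} 8:159, 1975.

\bibitem{Sei} R. Seiringer. On the failure of subadditivity of the Wigner-Yanase entropy. \emph{Lett. Math. Phys.} 80:285, 2007.

\bibitem{Tak} R. Takagi. Skew informations from an operational view via resource theory of asymmetry. \emph{Sci. Rep.} 9:14562, 2019.

\bibitem{TS} T. Tyc and B.~C. Sanders. How to share a continuous-variable quantum secret by optical interferometry. \emph{Phys. Rev. A} 65:042310, 2002.

\bibitem{WY} E.~P. Wigner and M.~M. Yanase. Information contents of distributions. \emph{Proc. Natl. Acad. Sci. USA} 49:910, 1963.

\bibitem{YT} K. Yamaguchi and H. Tajima. Quantifying symmetry breaking with metric adjusted quantum geometric tensors. arXiv:2609.11926, 2026.

\bibitem{Yu} S. Yu. Quantum Fisher information as the convex roof of variance. arXiv:1302.5311, 2013.

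\end{thebibliography}
}

\end{document}
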